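\documentclass[envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\dep}{\mathsf{depth}}

\begin{document}
\title{Isomorphism Types of Linear Orders in Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that a linear order definable in $(\ZZ,<,+)$ is determined up to isomorphism by its weak monadic second-order theory. Hence the isomorphism problem for these orders is in $\Pi^0_1$. We describe the $n$-dimensionally definable order types for every $n$. We also decide isomorphism, in every Hausdorff rank, once an origin is fixed in each condensation class. In particular, isomorphism is decidable for definable coloured well-orders and for definable linear orders of rank at most $2$.
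\end{abstract}

\section{Introduction}

Presburger arithmetic is the theory of $(\ZZ,<,+)$. Its infinite definable sets are classified, up to definable bijection, by their dimension \cite{cluckers}. For definable linear orders, a classification has to answer two questions: which order types occur, and how can two of them be told apart?

By an \emph{order} we mean a linear order whose points are coloured with finitely many colours. Isomorphisms preserve colours, and a plain linear order is the case of one colour. An order is \emph{$n$-dimensionally definable} in a structure $M$ if its domain is a definable subset of $M^n$ and its comparison relation and colours are definable. Our starting point is the following result of Pakhomov and Zapryagaev.

\begin{theorem}[\cite{pz20,pz22}]\label{embedding}
A linear order that is $n$-dimensionally definable in $(\ZZ,<,+)$ has Hausdorff rank at most $n$. It embeds definably into the lexicographic order on $\ZZ^m$, for some $m$.
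\end{theorem}

The embedding may raise the dimension, so the theorem does not say which orders occur in dimension $n$; the case $n=2$ was treated in \cite{zapryagaev}. Nor is the image of the embedding an invariant. For example, the lexicographically ordered set $\{(i,j)\mid 0\le j\le i\}$ is isomorphic to $\NN$, by a quadratic map that is not definable.

We answer the first question with a calculus of \emph{terms}. They are built from points by finite sums, sums over $\omega$ and $\omega^*$, and sums over the ways of splitting a number in two. The \emph{depth} of a term is the nesting depth of the last three operations.

\begin{theorem}\label{terms}
For an order $L$ and $n\ge1$, the following are equivalent.
\begin{enumerate}[(i)]
\item $L$ has a copy that is $n$-dimensionally definable in $(\ZZ,<,+)$.
\item $L$ is isomorphic to the value of a closed term of depth at most $n$.
\item $L$ has a copy that is definable in $(\NN,<)$ and has $O(N^n)$ points with all coordinates at most $N$.
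\end{enumerate}
One can pass effectively between the three descriptions.
\end{theorem}

Thus addition produces no new order types. The structures definable in $(\NN,<)$ are, up to isomorphism, the automatic structures of polynomial growth \cite{barany,blumensath}. So the theorem also characterizes the linear orders in that class, which were shown in \cite{blumensath} to be scattered of finite rank.

Our main result answers the second question by giving a complete invariant.

\begin{theorem}\label{main}
Let $L$ be an order definable in $(\ZZ,<,+)$. Every order with the same weak monadic second-order theory as $L$ is isomorphic to $L$. Moreover, the isomorphism problem for orders definable in $(\ZZ,<,+)$ is in $\Pi^0_1$.
\end{theorem}

The first assertion fails for scattered orders definable in B\"uchi arithmetic (Example~\ref{buchi}). For the second, the best earlier bound that we know of is the reduction to true arithmetic, valid for all scattered automatic orders, of Kuske, Liu and Lohrey \cite{kll}; see also \cite{kuske}.

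Finally, we turn to algorithms. Each class of an iterated condensation is a finite, $\omega$-, $\omega^*$- or $\ZZ$-indexed sum of classes of the preceding condensation. In the last case we call the class \emph{two-sided}. An \emph{anchoring} chooses one summand in each class. The only freedom that an isomorphism has is to shift the two-sided classes, and anchorings remove it.

\begin{theorem}\label{anchored}
Given two orders with anchorings, all definable in $(\ZZ,<,+)$, one can decide whether there is an isomorphism preserving the anchorings.
\end{theorem}

\begin{corollary}\label{decidable}
Isomorphism is decidable for the orders definable in $(\ZZ,<,+)$ in which all but finitely many two-sided classes are monochromatic copies of $\ZZ$. These include all definable coloured well-orders and all definable plain linear orders of rank at most $2$.
\end{corollary}

Isomorphism was known to be decidable for automatic ordinals without colours \cite{krs} and for regular words \cite{thomas}. For equivalence relations definable in $(\NN,<)$ it is undecidable \cite{gk}. We do not settle whether the restriction in Corollary~\ref{decidable} can be dropped, and we describe the obstacle at the end of the paper.

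Section~2 fixes notation. Theorem~\ref{terms} is proved in Section~3 and Theorem~\ref{main} in Section~4. Sections~5 and~6 develop a quantitative theory of words definable in $(\NN,<)$. Section~7 uses it to turn a difference of size $n$ between two anchored orders into a difference of size polylogarithmic in $n$, which proves Theorem~\ref{anchored}.

\section{Presburger arithmetic and condensations}

We write $|a|$ for the maximum norm of a tuple $a$. Logarithms are to base $2$.

A \emph{fundamental lattice} of dimension $r$ is a set $\{c+k_1p_1+\dots+k_rp_r\mid k_i\in\NN\}$, where $c,p_1,\dots,p_r\in\ZZ^m$ and the $p_i$ are linearly independent. We use the following standard facts about $(\ZZ,<,+)$, all of them effective; see \cite[Section~2]{pz22} and \cite{cluckers}.
\begin{itemize}
\item The theory is decidable, and every definable set is a Boolean combination of linear inequalities and congruences.
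\item Every definable set $X$ is a finite disjoint union of fundamental lattices. If a definable function on $X$ is given, the lattices can be chosen so that it is affine on each, with rational coefficients.
\item The largest dimension of these lattices is denoted by $\dim X$. It does not decrease under definable injections. An infinite $X$ is in definable bijection with $\NN^{\dim X}$ and has $\Theta(N^{\dim X})$ points of norm at most $N$.
\end{itemize}

\begin{definition}
On an order $L$, let $\simeq_0$ be equality, and let $a\simeq_{j+1}b$ mean that only finitely many $\simeq_j$-classes lie between $a$ and $b$. The $\simeq_j$-classes are called \emph{$j$-classes}. The \emph{children} of a $(j+1)$-class are the $j$-classes contained in it. The order has \emph{rank at most $r$} if it has finitely many $r$-classes. We write $L^+$ for the expansion of $L$ by all the relations $\simeq_j$.
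\end{definition}

Classes are convex, and the children of a class are ordered like an interval of $\ZZ$. The relations $\simeq_i$ of a class, viewed as an order in its own right, are the restrictions of those of $L$. By Theorem~\ref{embedding}, a nonempty order that is $n$-dimensionally definable in $(\ZZ,<,+)$ is a single $(n+1)$-class. From Section~4 on, we assume that the orders under discussion are nonempty.

Each $\simeq_j$ is definable in weak monadic logic: $a\simeq_{j+1}b$ says that some finite set meets every $j$-class between $a$ and $b$. If $L$ is definable in $(\ZZ,<,+)$ or in $(\NN,<)$, we may take this set to consist of the points of norm at most some $N$. So each $\simeq_j$ is effectively definable in the same structure. For an order definable in $(\NN,<)$, the \emph{representative} of a class is the lexicographically least tuple in it.

\section{Orders given by terms}

A \emph{form} is an expression $a_0+a_1x_1+\dots+a_kx_k$ with coefficients in $\NN$. All variables range over $\NN$.

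\begin{definition}
The symbol $0$ and each colour are \emph{terms}. If $T,T'$ are terms and $\lambda$ is a form not containing $s,t$, then
\[
T+T',\qquad \sum_{s\in\omega}T,\qquad \sum_{s\in\omega^*}T,\qquad \sum_{s+t+1=\lambda}T
\]
are terms, in which the displayed variables $s,t$ are bound. The value of $0$ is the empty order, and the value of a colour is one point of that colour. The three $\Sigma$'s denote ordered sums over $s=0,1,2,\dots$, over $s=\dots,2,1,0$, and over $s=0,\dots,\lambda-1$ with $t=\lambda-1-s$, respectively. The \emph{depth} is the largest number of nested $\Sigma$'s.
\end{definition}

Substituting forms for free variables gives a term of the same depth. With a single colour $\bullet$, the term $\sum_{s+t+1=x}\bullet$ denotes the order with $x$ points. Nesting such sums and adding the results, we get finite orders whose size is any given polynomial with coefficients in $\NN$. Terms play the part that nested loops play for interpretations between finite strings in \cite{bkl}.

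\begin{lemma}\label{toterm}
Let $D\subseteq\ZZ^m$ be a definable set with a definable colouring, ordered lexicographically, and let $\dim D\le n$. Then $D$ is isomorphic to the value of a closed term of depth at most $n$.
\end{lemma}
\begin{proof}
For $p\in\ZZ^k$, let $D_p$ be the suborder of tuples beginning with $p$. We prove the following for $k=m,m-1,\dots,0$.
\begin{quote}
There is a finite definable partition of $\ZZ^k$, and for each part $X$ a term $T_X$ and a definable map $f_X$ from $X$ to tuples of natural numbers, such that $D_p\cong T_X(f_X(p))$ for all $p\in X$. Moreover, $T_X$ is $0$ or $\dep(T_X)+\dim X\le n$.
\end{quote}
The statement survives refining the partition. For $k=0$ it gives the lemma. For $k=m$, take the colour classes and the complement of $D$. We now pass from $k+1$ to $k$.

\emph{Removing congruences.} Refine the partition of $\ZZ^{k+1}$ so that every $f_X$ is affine with rational coefficients, and describe the parts by inequalities and congruences. Let $q$ be a common multiple of all the moduli and denominators that occur. Put
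\[
E_{p,j}=D_{(p,qj)}+\dots+D_{(p,qj+q-1)},\qquad\text{so that}\qquad D_p=\sum_{j\in\ZZ}E_{p,j}.
\]
Partition the pairs $(p,j)$ according to the parts that contain the $q$ points $(p,qj+r)$. On a new part $Y$ we have $E_{p,j}\cong T_Y(f_Y(p,j))$. Here $T_Y$ is the sum of the nonzero old terms involved, with their variables made disjoint, or $0$ if there are none. Each coordinate of $f_Y$ is affine in $j$ with a constant integer slope. The maps $(p,j)\mapsto(p,qj+r)$ are injective, so $T_Y$ is $0$ or $\dep(T_Y)+\dim Y\le n$.

By the choice of $q$, each $Y$ is a Boolean combination of conditions on $p$ alone and inequalities $j\ge u(p)$, for finitely many definable functions $u\colon\ZZ^k\to\ZZ$. We add the zero function to this list.

\emph{Summing over $j$.} Partition $\ZZ^k$ into fundamental lattices $X$ on which the conditions on $p$ have constant truth values and the functions $u$ are affine and constantly ordered. Over a fixed $X$, the distinct functions $u_1<\dots<u_r$ cut $\ZZ$ into the intervals
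\[
(-\infty,u_1),\ [u_1,u_2),\ \dots,\ [u_r,\infty).
\]
For each of these intervals $I(p)$, all pairs $(p,j)$ with $p\in X$ and $j\in I(p)$ lie in one part $Y$. It suffices to express $\sum_{j\in I(p)}E_{p,j}$ by $0$ or by a term of depth at most $n-\dim X$.

If $T_Y$ is $0$, there is nothing to do. If $I(p)$ has constant finite length, we use a finite sum of copies of $T_Y$ and the inequality $\dim X\le\dim Y$.

In the remaining cases $\dim Y\ge\dim X+1$. This is clear for an infinite interval. For a finite one, the length is a positive nonconstant affine function of the lattice coordinates of $p$. Its coefficients are therefore nonnegative integers, and it exceeds one of these coordinates, which yields a definable injection of $\NN^{\dim X+1}$ into $Y$. So we may use one more $\Sigma$.

Let $I=[u,u')$, and write $j=u+s=u'-1-t$. A coordinate $\varphi$ of $f_Y$ with slope $\alpha$ equals
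\[
\varphi(p,u)+\alpha s\quad\text{if }\alpha\ge0,\qquad
\varphi(p,u'-1)+|\alpha|\,t\quad\text{if }\alpha<0.
\]
The numbers $u'-u$, $\varphi(p,u)$ and $\varphi(p,u'-1)$ are definable functions of $p$ with values in $\NN$. Introduce new variables for them, substitute the displayed forms into $T_Y$, and apply $\sum_{s+t+1=u'-u}$.

If $I=[u,\infty)$, all slopes are nonnegative, because $f_Y$ has nonnegative coordinates. We then use the first formula and $\sum_{s\in\omega}$. The interval $(-\infty,u)$ is treated symmetrically.
\qed\end{proof}

\begin{lemma}\label{fromterm}
The value of a closed term of depth at most $n$ has a copy as in Theorem~\ref{terms}(iii).
\end{lemma}
\begin{proof}
We first arrange that in every subterm $\sum_{s+t+1=\lambda}T$ the form $\lambda$ is a single variable that is not free in $T$. The identity
\[
\sum_{s+t+1=\lambda+\mu}T(s,t)\ \cong\sum_{s+t+1=\lambda}T(s,t+\mu)\ +\sum_{s+t+1=\mu}T(s+\lambda,t)
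\]
reduces the outermost such sums to the cases where $\lambda$ is $0$, $1$ or a variable $x$. The first two cases give $0$ and $T(0,0)$. In the third we substitute $s+t+1$ for $x$ in $T$. We then treat the bodies by induction on depth. The depth does not increase.

A point of the value is given by a path from the root of the term to a colour, together with a value of $s$ at each $\Sigma$ on the path. We encode these values by distinct natural numbers $z_1,\dots,z_k$, one for each $\Sigma$, so $k\le n$. Along the way, every variable still in use is assigned to a gap between chosen numbers, or to the gap below the least one. Its value is the number of integers in that gap.
\begin{itemize}
\item At $\sum_{s\in\omega}$ or $\sum_{s\in\omega^*}$, choose a number above all earlier ones, and assign $s$ to the new gap.
\item At $\sum_{s+t+1=x}$, choose a number in the gap of $x$, and assign $s$ and $t$ to the left and right parts of that gap. The variable $x$ is not used below this node.
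\end{itemize}
For a fixed path, the codes are exactly the tuples of distinct numbers with a prescribed relative order.

To compare two points, find the first node at which their paths or their chosen numbers differ. At a node $+$, the paths decide. At a $\Sigma$, the two chosen numbers decide, in reverse for $\omega^*$. Pad the codes with zeros and add a coordinate containing the number of the path. This defines the order in $(\NN,<)$, with $O(N^n)$ points of norm at most $N$.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{terms}.}
Theorem~\ref{embedding} and Lemma~\ref{toterm} show that (i) implies (ii), since the image of the embedding has dimension at most $n$. Lemma~\ref{fromterm} shows that (ii) implies (iii). The domain in (iii) has dimension at most $n$, so it is in definable bijection with a subset of $\ZZ^n$, which gives (i). The embedding of Theorem~\ref{embedding} can be found by search, because Presburger arithmetic is decidable. The other constructions are explicit.\qed

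\section{Complete invariants}

The theory of $(\NN,<)$ eliminates quantifiers after adding $0$ and the successor function. So the complete type of a tuple, in any model, is determined by the relative order of its coordinates and $0$ and by their distances, taken in $\NN\cup\{\infty\}$. In particular, there are only \emph{countably many} complete types. Presburger arithmetic has continuum many, because of congruences. Theorem~\ref{terms} shows that a definable order cannot see them.

\begin{proposition}\label{categorical}
Let $L$ be an order definable in $(\ZZ,<,+)$, and let $K$ be any order. If $K^+$ and $L^+$ are elementarily equivalent, then $K\cong L$.
\end{proposition}
\begin{proof}
By Theorem~\ref{terms}, we may assume that $L$ is definable in $(\NN,<)$, on a subset of $\NN^d$. Since $L$ is a single class, it suffices to prove the following by induction on $j$: if $A$ is a $j$-class of $L$ and $K^+\equiv A^+$, then $K\cong A$. The case $j=0$ is trivial.

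Let $A$ be a $(j+1)$-class and $K^+\equiv A^+$. Then $K$ is also a single $(j+1)$-class. Write $A=\sum_{i\in I}A_i$ and $K=\sum_{i\in J}K_i$ as the sums of their $j$-classes, where $I,J$ are intervals of $\ZZ$. For a sentence $\sigma$ and $i\in\ZZ$, there is a formula $\sigma^{(i)}(x)$ saying that the $j$-class $i$ steps to the right of the class of $x$ exists and satisfies $\sigma$.

Suppose that $I$ has a least element. Then so does $J$, the two intervals have the same length, and children with the same position from the left have elementarily equivalent expansions. The induction hypothesis gives $K\cong A$. The case of a greatest element is the same.

There remains the case $I=J=\ZZ$. Let $\Omega$ be the Stone space of complete theories in the signature of $L^+$, and consider the points
\[
u=(\mathrm{Th}(A_i^+))_{i\in\ZZ},\qquad v=(\mathrm{Th}(K_i^+))_{i\in\ZZ}
\]
of the compact space $\Omega^\ZZ$. A basic open set is specified by requiring sentences $\sigma_i$ at finitely many coordinates $i$. The shift orbit of $u$ meets it exactly when $A^+\models\exists x\bigwedge_i\sigma_i^{(i)}(x)$, and likewise for $v$ and $K^+$. Hence the orbits of $u$ and $v$ have the same closure $X$.

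We claim that $X$ is countable. For $w\in X$, the set $\{\sigma^{(i)}(x)\mid i\in\ZZ,\ \sigma\in w_i\}$ is finitely satisfiable in $A^+$. The structure $A^+$ is definable in $(\NN,<)$ without parameters, as every natural number is definable. So the translation of this set extends to a complete $d$-type of $(\NN,<)$. Distinct points $w$ give incompatible sets, and hence distinct types. This proves the claim.

By the Baire category theorem, the countable compact Hausdorff space $X$ has an isolated point. This point belongs to every dense subset of $X$, and so to both orbits. Thus, for some $\delta\in\ZZ$, we have $K_i^+\equiv A_{i+\delta}^+$ for all $i$. By induction, $K_i\cong A_{i+\delta}$ for all $i$, and $K\cong A$.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
The relations $\simeq_j$ are uniformly definable in weak monadic logic, so the first assertion follows from Proposition~\ref{categorical}. By the same proposition, two definable orders $L,K$ are isomorphic if and only if every first-order sentence has the same truth value in $L^+$ and $K^+$. For each sentence, this is a statement of Presburger arithmetic and can be decided.\qed

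\begin{example}\label{buchi}
Let $\nu$ be the $2$-adic valuation. For $r=1,2$, colour $i\in\ZZ$ by the parity of $\nu(3i+r)$. Both coloured copies of $\ZZ$ are definable in B\"uchi arithmetic.

They are not isomorphic. Given a shift $\delta$, put $e=\nu(3\delta-1)$ and choose $i$ with $\nu(3i+2)=e+1$. Then $\nu(3(i+\delta)+1)=e$, so the shift does not preserve colours.

On the other hand, each occurrence of a finite factor is forced by the residue of $3i+r$ modulo some power of $2$. Hence the two words have the same factors, and every factor recurs in both directions. Such bi-infinite words have the same monadic theory (see \cite{klm}), and therefore the same weak monadic theory. Replacing each point of colour $c\in\{0,1\}$ by $c+1$ points followed by a copy of $\ZZ$ gives an example without colours.
\end{example}

\section{Periodic sets}

We need to measure how complicated a definable set is, in a way that behaves well under quantification and modular counting.

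\begin{definition}
Let $a,b\in\NN^m$, and put $a_0=b_0=0$. We write $a\sim_q b$ if, for all $0\le i,j\le m$, the differences $a_i-a_j$ and $b_i-b_j$ are equal, or else are congruent modulo $q$ and are both $\ge q$ or both $\le-q$. A set or function is \emph{$q$-periodic} if it is invariant under $\sim_q$.
\end{definition}

It is enough to check this condition on the \emph{gaps}, the differences between consecutive values, once $a$ and $b$ are known to be ordered in the same way. Boolean operations, and adding or permuting variables, preserve $q$-periodicity. A $q$-periodic set is also periodic for every multiple of $q$.

For $x\in\NN^m$ and $y\in\NN^d$, call $0,x_1,\dots,x_m$ the \emph{base points}. Cut the set of base points and coordinates of $y$ at every gap of length at least $q$. The pieces are the \emph{$q$-clusters}. A cluster is \emph{free} if it contains no base point, and $\fr_q(x,y)$ is the number of free $q$-clusters. This number does not increase with $q$. A free cluster has diameter less than $dq$, and a coordinate of $y$ outside the free clusters is within $dq$ of a base point.

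\begin{lemma}\label{periodic}
Let $X\subseteq\NN^{m+d}$ be $q$-periodic, and put $X_x=\{y\mid(x,y)\in X\}$.
\begin{enumerate}[(1)]
\item The set $\{x\mid X_x\ne\emptyset\}$ is $3^dq$-periodic.
\item If all $X_x$ are finite and $\ell\ge2$, then $x\mapsto|X_x|\bmod\ell$ is $(2\ell)^dq$-periodic.
\item If $X_x$ is finite and $y\in X_x$, then $|y|\le|x|+dq$.
\item If $X_x=\{y\}$, then every coordinate of $y$ is within $2dq$ of a base point.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $d=1$. Given $x\sim_{3q}x'$ and $y$, we find $y'$ with $(x,y)\sim_q(x',y')$. If $y$ is a base point, lies above all base points, or lies in a gap that has the same length in $x$ and $x'$, copy its position. Otherwise both gaps have length at least $3q$. If $y$ is at distance less than $q$ from an end of its gap, copy that distance. If not, put $y'$ at a distance in $[q,2q)$ from the left end, with the required residue modulo $q$.

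(2) We sum over one coordinate at a time. So let $F\colon\NN^{m+1}\to\ZZ/\ell$ be $q$-periodic, with finite support in the last variable. We show that $G(x)=\sum_yF(x,y)$ is $2\ell q$-periodic. It suffices to check that $G$ is unchanged when a gap $[\alpha,\alpha+g]$ of $x$ with $g\ge2q$ is lengthened by $\ell q$. Call the new tuple $x'$.

Put $y'=y$ for $y<\alpha+q$, and $y'=y+\ell q$ otherwise. Then $(x,y)\sim_q(x',y')$. The values $y'$ not obtained in this way form the interval $[\alpha+q,\alpha+q+\ell q)$. They are at distance at least $q$ from both ends of the gap, so on them $F(x',y')$ depends only on $y'\bmod q$. Each residue occurs $\ell$ times, and the total contribution is zero.

(3) Otherwise there is a gap of length at least $q$ above $|x|$. Lengthening it by multiples of $q$ gives infinitely many elements of $X_x$.

(4) Otherwise there is a free $2q$-cluster. Moving it to the right by $q$ gives a second element of $X_x$.
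\qed\end{proof}

Atomic formulas of $(\NN,<)$ define $1$-periodic sets. By (1), every set definable in $(\NN,<)$ is $q$-periodic for some $q$ computable from its definition.

\section{Separating definable words}

In this section $m,d\ge1$ are fixed and $q\ge2$. The letter $C$ denotes constants that are computable from $m$ and $d$ and may change from line to line.

\begin{definition}
A \emph{$q$-periodic family of words} assigns to each $x\in\NN^m$ a set $W_x\subseteq\NN^d$, a linear order $\prec_x$ on $W_x$ that is finite or of type $\omega$, and a colouring of $W_x$ from a fixed finite alphabet. The relations ``$y\in W_x$ has colour $c$'' and ``$y\prec_xy'$'' are required to be $q$-periodic, with $x$ as one of their arguments. We write $w_x$ for the sequence of colours, indexed from $1$. The family has \emph{width at most $e$} if $\fr_q(x,y)\le e$ whenever $y\in W_x$.
\end{definition}

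The width is always at most $d$. Put $q_1=3^dq$. By Lemma~\ref{periodic}(1), the relations ``$y$ is the first element of $W_x$'' and ``$y'$ is the successor of $y$ in $W_x$'' are $q_1$-periodic. Lemma~\ref{periodic} now gives the following facts.
\begin{enumerate}[(F1)]
\item Each coordinate of the successor of $y$ is within $2dq_1$ of a base point or a coordinate of $y$. Each coordinate of the $k$th element of $W_x$ is within $2dq_1k$ of a base point.
\item The index of $y$ in $W_x$ is at most $(|(x,y)|+dq+1)^d$. If $W_x$ is finite, it has at most $(|x|+dq+1)^d$ elements.
\item The index of $y$ in $W_x$, taken modulo $\ell$, is a $(2\ell)^dq$-periodic function of $(x,y)$.
\item The relations ``$y'$ is the $k$th predecessor of $y$ in $W_x$'', for $k\le K$, are all $3^{d\lceil\log K\rceil}q_1$-periodic. This period is at most $(qK)^C$.
\end{enumerate}
For (F4), observe that a relation with $k\le2^{i+1}$ is the composition of two relations with $k\le2^i$.

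We shall compare words by looking at the places where periodicity breaks down, and at the residues of these places modulo a small number. Both devices come from work on separating words with small automata, in particular \cite{robson}. In our setting they lower the width, so they need to be applied at most $d$ times.

\begin{definition}
An index $k$ of a sequence $w$ is \emph{$P$-regular} if $k>2P$ and the factor $w_{k-2P}\cdots w_k$ has a period $p$ with $1\le p\le P$.
\end{definition}

\begin{lemma}\label{width}
For a $q$-periodic family of width at most $e$, where $e\ge1$, there are $P,Q\le q^C$ with the following property. If the index of $y\in W_x$ is not $P$-regular in $w_x$, then $\fr_Q(x,y)\le e-1$.
\end{lemma}
\begin{proof}
Put
\[
P=\bigl((m+1)(2dq+1)+d^2q\bigr)^dq_1^d,\quad R=4dq_1P,\quad\rho=R+dq,\quad Q=7\rho.
\]
Suppose that $y$ has index $k$ and $\fr_Q(x,y)\ge e$. We show that $k$ is $P$-regular. First, $k>2P$, since otherwise (F1) puts all coordinates of $y$ within $R<Q$ of base points. Let $y^0,y^1,\dots,y^{2P}=y$ be consecutive elements of $W_x$.

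Choose coordinates $b_1,\dots,b_e$ of $y$ in distinct free $Q$-clusters. They are at distance at least $Q$ from one another and from the base points. Let $I_r=[b_r-\rho,b_r+\rho]$ for $1\le r\le e$, and let $I_0$ be the set of numbers within $dq$ of a base point. The sets $I_0,\dots,I_e$ are at distance at least $5\rho$ from one another.

Fix $t\le2P$. By (F1), each $b_r$ is within $R$ of a coordinate of $y^t$. The $q$-cluster of $(x,y^t)$ containing this coordinate is free and lies in $I_r$. This gives $e$ distinct free $q$-clusters, and the bound on the width leaves no others. So every other coordinate of $y^t$ lies in $I_0$.

Let $\beta^t_r$ be the least coordinate of $y^t$ in $I_r$. Record the following data about $y^t$:
\begin{itemize}
\item for each coordinate in $I_0$, its value;
\item for each coordinate in some $I_r$ with $r\ge1$, the number $r$ and its distance from $\beta^t_r$;
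\item the residues of $\beta^t_1,\dots,\beta^t_e$ modulo $q_1$.
\end{itemize}
There are at most $P$ possible records. Hence some $y^i$ and $y^{i+p}$, with $0\le i<i+p\le P$, have the same record.

Let $\tau$ fix $I_0$ pointwise and translate $I_r$ by $\beta_r^{i+p}-\beta_r^i$. Acting on coordinates, it sends $y^i$ to $y^{i+p}$. Each translation is by a multiple of $q_1$ of absolute value at most $2\rho$. So points of different sets $I_r$ keep their relative order and remain at distance at least $\rho\ge q_1$. It follows that
\[
(x,y^t,y^{t+1})\sim_{q_1}(x,\tau y^t,\tau y^{t+1})\qquad(0\le t<2P).
\]
Thus $\tau y^0,\dots,\tau y^{2P}$ are consecutive elements of $W_x$, with the same colours as $y^0,\dots,y^{2P}$. Since $\tau y^i=y^{i+p}$, we have $\tau y^t=y^{t+p}$ for all $t\le2P-p$. Hence these colours have period $p$.
\qed\end{proof}

Two sequences \emph{differ at $k$} if they have different $k$th letters, or if exactly one of them has a $k$th letter.

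\begin{proposition}\label{separation}
Consider a $q$-periodic family of words. Let $n\ge2$, let $|x|,|x'|\le n$, and suppose that $w_x\ne w_{x'}$. Then:
\begin{enumerate}[(a)]
\item $w_x$ and $w_{x'}$ differ at some index $k\le(qn)^C$;
\item there is a set $\Theta$ of sequences, containing exactly one of $w_x$ and $w_{x'}$, such that $\{z\in\NN^m\mid w_z\in\Theta\}$ is $q^*$-periodic for some $q^*\le(q\log n)^C$.
\end{enumerate}
The constant $C$ does not depend on the alphabet.
\end{proposition}
\begin{proof}
We use induction on a bound $e\le d$ for the width. Let $k$ be the first index at which the words differ. By Chebyshev's lower bound for $\mathrm{lcm}(1,\dots,t)$, two distinct positive integers up to $N$ are incongruent modulo some $\ell$ with $2\le\ell\le C\log(2N)$. We also use $\log(qn)\le q\log n$.

\emph{Case 1: one word, say $w_x$, has length $k-1$.} Then (a) follows from (F2). The set $W_z$ is finite exactly when it is empty or has a last element, which is a $9^dq$-periodic condition on $z$. If $w_{x'}$ is infinite, let $\Theta$ be the set of finite sequences. Otherwise, by (F2), the two lengths are incongruent modulo some $\ell\le C\log(qn)$. Let $\Theta$ consist of the finite sequences of length congruent to $k-1$ modulo $\ell$, and apply Lemma~\ref{periodic}(2).

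\emph{Case 2: both words have a $k$th letter, and $e=0$.} All coordinates of elements of $W_x$ are within $dq$ of base points, so $k\le((m+1)(2dq+1))^d$. Let $\Theta$ consist of the sequences with the same $k$th letter as $w_x$, and apply (F4) and Lemma~\ref{periodic}(1).

\emph{Case 3: both words have a $k$th letter, and $e\ge1$.} Take $P,Q$ from Lemma~\ref{width}, and write $w=w_x$ and $w'=w_{x'}$. The index $k$ is not $P$-regular in both words. Indeed, periods $p$ for $w$ and $p'$ for $w'$, together with agreement below $k$, would give
\[
w_k=w_{k-p}=w'_{k-p}=w'_{k-p-p'}=w_{k-p-p'}=w_{k-p'}=w'_{k-p'}=w'_k.
\]
By symmetry, assume that $k$ is not $P$-regular in $w$, and put $c=w_k$.

In any sequence, \emph{mark} the indices that carry the letter $c$ and are not $P$-regular. Let $S_z\subseteq W_z$ consist of the elements with marked index. Membership in $S_z$ is a Boolean combination of statements ``the $t$th predecessor of $y$ exists and has colour $c'$'', with $0\le t\le2P$. By (F4) and Lemma~\ref{periodic}(1), the ordered sets $S_z$ form a $q_2$-periodic family, for some multiple $q_2\le q^C$ of $q$.

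The words $w,w'$ have the same marked indices below $k$, and $k$ is marked in $w$ only. Say that it is the $i$th marked index of $w$, so $i\le k$. Let $k'>k$ be the $i$th marked index of $w'$, if there is one. Applying (F1) to the family $S$ and then (F2) to the family $W$, we get
\begin{equation}\label{indices}
k,k'\le(qni)^C.
\end{equation}
Choose $\ell$ with $k\not\equiv k'\pmod\ell$, or $\ell=2$ if $k'$ does not exist. By \eqref{indices} and $i\le k$, we can have
\begin{equation}\label{modulus}
\ell\le C\log(qnk).
\end{equation}

Colour each $y\in S_z$ by its index in $W_z$ modulo $\ell$. By (F3), this gives a $q'$-periodic family of words $v_z$, where $q'=(2\ell)^dq_2Q$. As $q'\ge Q$, its width is at most $e-1$ by Lemma~\ref{width}. The word $v_z$ is the list of marked indices of $w_z$ modulo $\ell$, so it depends only on $w_z$. The words $v_x$ and $v_{x'}$ first differ at $i$.

Part (a) of the induction hypothesis gives $i\le(q'n)^C\le(qn\ell)^C$. With \eqref{indices} and \eqref{modulus}, this yields
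\[
k\le\bigl(qn\log(qnk)\bigr)^C.
\]
Any fixed power of $\log(2k)$ is $O(\sqrt k)$. Hence $k\le(qn)^C$ with a larger constant, which proves (a).

Now \eqref{modulus} gives $\ell\le C\log(qn)$, so $q'\le(q\log n)^C$. Part (b) of the induction hypothesis gives a set $\Theta'$ separating $v_x$ from $v_{x'}$, with period at most $(q'\log n)^C$. Let $\Theta$ consist of the sequences whose list of marked indices modulo $\ell$ belongs to $\Theta'$. This proves (b).
\qed\end{proof}

\section{Deciding isomorphism}

\begin{definition}
An \emph{anchoring} of an order chooses one child, the \emph{origin}, of every $j$-class with $j\ge1$. It is \emph{definable} if, for each $j$, the union of the origins of the $j$-classes is definable.
\end{definition}

If the order is a single $h$-class, only the levels $j\le h$ involve a choice. So a definable anchoring is specified by finitely many formulas.

\medskip
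\noindent\emph{Proof of Theorem~\ref{anchored}.}
Let $L,L'$ be the given orders, and choose $h\ge1$ so that each is a single $h$-class. Record the anchorings in additional colours and apply Theorem~\ref{terms}. We may thus assume that both anchored orders are definable in $(\NN,<)$, on disjoint subsets of $\NN^d$. We identify classes with their representatives. In this proof, $C$ denotes constants computable from these presentations.

Index the children of each class by an interval of $\ZZ$, giving the origin index $0$. Every $j$-class then has an \emph{address} $(k_h,\dots,k_{j+1})$, which lists the indices leading to it from the whole order. The \emph{size} of an address is its norm. A \emph{discrepancy} is an address that occurs in only one of $L,L'$, or that belongs to points of different colours in them. Points are ordered lexicographically by their addresses. So the anchored orders are isomorphic exactly when there is no discrepancy.

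For a $j$-class $x$ with $j\ge1$, let $W_x^+$ consist of its children of index $\ge0$, in increasing order. Let $W_x^-$ consist of those of index $<0$, in decreasing order. For other tuples $x$, let both sets be empty. For each $j\le h$, this gives two definable families of orders that are finite or of type $\omega$. We can compute $q_0\ge2$ such that all these families, and the colouring of the points, are $q_0$-periodic. By (F1), a class whose address has size at most $n\ge1$ has a representative of norm at most $Cn$.

If $\theta$ is a $q$-periodic colouring of $\NN^d$ and $q_0\mid q$, then colouring the children by $\theta$ turns $W^+$ and $W^-$ into $q$-periodic families of words. We write $\theta[A]$ for the pair of words obtained from a class $A$.

\medskip
\noindent\textbf{Claim.} \emph{If there is a discrepancy of size at most $n$, where $n\ge4$, then there is one of size at most $(\log n)^C$.}
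\medskip

Follow the given address in both orders for as long as it exists in both. This gives some $j\ge0$ and $i$-classes $A_i\subseteq L$ and $A_i'\subseteq L'$, for $j\le i\le h$, with representatives of norm at most $Cn$. Either $j=0$ and the points $A_0,A_0'$ have different colours, or $j\ge1$ and some index occurs among the children of exactly one of $A_j,A_j'$.

We construct $q_i$-periodic colourings $\theta_i$ of $\NN^d$, for $0\le i\le h$, such that:
\begin{enumerate}[(1)]
\item $\theta_0$ is the given colouring on the points of $L$ and $L'$;
\item for $i\ge1$, the value of $\theta_i$ on an $i$-class $A$ depends only on $\theta_{i-1}[A]$;
\item $\theta_i(A_i)\ne\theta_i(A_i')$ for $i\ge j$;
\item $q_0\mid q_i$ and $q_i\le(\log n)^C$.
\end{enumerate}
(Here $q_1,\dots,q_h$ are new numbers, unrelated to the notation of Section~6.) For $1\le i<j$, take $\theta_i$ constant and $q_i=q_0$. For $i\ge\max(j,1)$, we have $\theta_{i-1}[A_i]\ne\theta_{i-1}[A_i']$. This holds by the choice of $j$ when $i=j$, and by (3) when $i>j$. Apply Proposition~\ref{separation}(b) to a side, $+$ or $-$, on which the words differ. Let $\theta_i$ be the characteristic function of the resulting periodic set. After multiplying its period by $q_0$, we have
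\[
q_i\le q_0\bigl(q_{i-1}\log(Cn)\bigr)^C.
\]
There are at most $h$ steps, so (4) holds.

We now descend again, starting from $B_h=L$ and $B_h'=L'$, which $\theta_h$ separates. Suppose that $B_i\subseteq L$ and $B_i'\subseteq L'$ are $i$-classes with a common address of size at most $(\log n)^C$, and that $\theta_i(B_i)\ne\theta_i(B_i')$. If $i=0$, this address is a discrepancy.

Otherwise $\theta_{i-1}[B_i]\ne\theta_{i-1}[B_i']$ by (2). Both representatives and the period $q_{i-1}$ are bounded by $(\log n)^C$. By Proposition~\ref{separation}(a), the words on one side differ at an index bounded by $(\log n)^C$, with a larger constant. If the child with this index exists in only one of the two classes, its address is a discrepancy. If it exists in both, the two children are separated by $\theta_{i-1}$, and we continue with them. The descent ends within $h$ steps, which proves the Claim.

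\medskip
If a discrepancy exists, the least size $n$ of one therefore satisfies $n<4$ or $n\le(\log n)^C$. This gives a computable bound $N$ on $n$. The existence of a discrepancy of size at most $N$ is expressed by a sentence about $(\NN,<)$, and so can be decided.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{decidable}.}
By Theorem~\ref{main}, non-isomorphism is semi-decidable. It remains to semi-decide isomorphism. Present the two orders $L,L'$ in $(\NN,<)$. Define the \emph{standard} anchoring as follows. Choose the first child of a class if there is one, and otherwise the last child if there is one. In a two-sided class, choose the child containing the representative.

Give $L$ its standard anchoring. Enumerate all anchorings of $L'$ that differ from the standard one in finitely many classes; each of them is definable. Run the algorithm of Theorem~\ref{anchored} on each, and accept if some test succeeds. If we accept, the orders are isomorphic.

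Conversely, let $f\colon L\to L'$ be an isomorphism. It preserves the standard origin of every class that is not two-sided. On each monochromatic two-sided $1$-class, compose $f$ with a shift so that it preserves the origin there too. This does not change the action of $f$ on $j$-classes with $j\ge1$. Only finitely many two-sided classes remain. So $f$ carries the standard anchoring of $L$ to one of the enumerated anchorings of $L'$.

Finally, a well-order has no two-sided classes. In a plain linear order of rank at most $2$, every $1$-class is monochromatic and there are only finitely many $j$-classes with $j\ge2$.\qed

\medskip
We finish with the obstacle to the general case. Take variables $b,b',c_0$, and put $c=c_0+1$, $B=b+b'$ and $K=2c_0B^2$. Consider the two-sided sequence
\[
\bigl((b+ic)^2+K\bigr)_{i\in\ZZ}.
\]
Divide $\ZZ$ into the ranges $i=-b-s-1$, then $i=-t-1$ with $s+t+1=b$, and then $i=s$. On each range, the entries are given by a polynomial with coefficients in $\NN$; in the middle range one substitutes $s+t+1$ for $b$. So a single term produces finite blocks of these sizes, separated by copies of $\ZZ$.

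For fixed $B$ and $c$, two values of $b$ give shifts of the same sequence exactly when they are congruent modulo $c$. The modulus here can be as large as the parameters, whereas our algorithm relies on the polylogarithmic periods of Proposition~\ref{separation}(b). Theorem~\ref{main} covers orders with infinitely many such classes, but Corollary~\ref{decidable} does not.

\begin{question}
Is isomorphism decidable for all linear orders definable in $(\ZZ,<,+)$? By Theorem~\ref{main}, it would suffice to enumerate the isomorphic pairs.
\end{question}

\end{document}
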